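\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\bT}{{}^{b}T}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[The Abreu--Guillemin correspondence for toric fibrations]{A short proof of the Abreu--Guillemin correspondence for toric Lagrangian fibrations}
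\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and Mol proved that an invariant K\"ahler metric on a toric Lagrangian fibration amounts to a flat Lagrangian elliptic connection together with a Hessian hybrid $b$-metric, each subject to a residue condition, and that it is extremal exactly when its scalar curvature is affine. We give a short proof of their theorem in full generality. The connection and the $b$-metric are the real and imaginary parts of one $1$-form. The two residue conditions are the real and imaginary parts of one equation, which says that along each facet the complex structure turns the rotation vector field into the Euler vector field. This equation is necessary by linearization, and it is sufficient by one division.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Guillemin \cite{Gui94} and Abreu \cite{Abr98,Abr01}, an invariant K\"ahler metric on a compact symplectic toric manifold is encoded by a Hessian metric on the moment polytope, with prescribed poles along the facets. Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT04} expressed the behavior at the facets through first order boundary conditions (see also the notes \cite{Apo22}). Fernandes and Mol \cite{FM24} have carried the theory over to Lagrangian fibrations with elliptic singularities, which they describe as toric spaces for a symplectic torus bundle $\T$. Such a space may be non-compact and may have no global torus action. Their main theorem, whose terms are explained in Section \ref{sec:toric}, reads as follows (see Theorem \ref{thm:main}).

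\begin{theorem*}[Fernandes and Mol]
For a toric $\T$-space $\mu:(S,\omega)\to M$ with image $\Delta$, the invariant $\omega$-compatible K\"ahler metrics $G$ are in bijection with the pairs $(\theta,g)$ in which:
\begin{enumerate}[(i)]
\item $\theta$ is a flat Lagrangian elliptic connection whose radial residues vanish;
\item $g$ is a Hessian hybrid $b$-metric on $\Delta$ whose residue along each open facet is $-\tfrac1{4\pi}$ times the primitive outward normal.
\end{enumerate}
The extremal metrics among them are those whose scalar curvature is an affine function on $\Delta$.
\end{theorem*}

The difficulty lies over the boundary of $\Delta$. The proof in \cite[Section 7.2]{FM24}, the only one we know in this generality, starts from coefficient-by-coefficient descriptions of the smooth invariant symmetric $2$-tensors, covariant and contravariant, on the local model. Non-degeneracy of $g$ and the two residue conditions are obtained by three separate computations. For the converse, the coefficients of both $G$ and its inverse are checked against these descriptions. The classical argument of \cite{ACGT04} does not cover the theorem. It works in angle coordinates adapted to the metric and uses completeness to compare different choices, so the connection is not part of its data.

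The proof given here works with the complex structure $J$ in place of $G$. The invariant vector fields on $S$ are the sections of a vector bundle $A\to\Delta$, and $J$ acts on them. By linear algebra, $J$ is equivalent to the complex linear form
\[ \zeta=\theta+i\,g^\flat\circ\mu_*:A\to T^*\Delta\otimes\C. \]
It is integrable when $\zeta$ is closed, that is, when $\theta$ is flat and $g$ is Hessian. Along a facet $F$, the two residue conditions merge into the equation
\[ J\act(\nu_F)=2\pi\,\E_{S_F}, \]
where $\act(\nu_F)$ generates the rotation about $S_F=\mu^{-1}(F)$ and $\E_{S_F}$ is the Euler section. A smooth compatible $J$ satisfies this equation because it acts by a quarter turn on the normal planes to $S_F$. Conversely, the equation makes the difference between $J$ and the standard structure of the local model vanish exactly where the polar coframe has poles, so $J$ is smooth. We need no description of invariant $2$-tensors, no dual metrics, no potentials and no change of angle coordinates.

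Several ingredients come from earlier work. The definitions, the frame of invariant vector fields and the sequence \eqref{eq:atiyah} are those of \cite{FM24}, which builds on \cite{Mel93,CG18,CKW20,CW22}. The map $J\circ\act$ also occurs there, as a lift of the gradient. Over the interior of $\Delta$, the components of $\zeta$ and the integrability argument are those of Donaldson \cite[Section 2.1.2]{Don08}, and the criterion for extremality goes back to Abreu \cite{Abr98}. From \cite[Lemma 2]{ACGT04} we borrow the idea of subtracting a reference structure, and the remark that compatibility with $\omega$ makes a smooth extension non-degenerate. Cavalcanti and Witte \cite{CW22} discuss when complex structures lift to, or descend from, the elliptic tangent bundle. Our contribution is to reduce the whole boundary analysis to the single equation above, in Proposition \ref{prop:boundary}.

We use no result of \cite{FM24}. Apart from calculus, the proof relies on the local normal form for toric actions, Whitney's theorem on even functions and the Newlander--Nirenberg theorem.

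The plan is the following. Section \ref{sec:toric} constructs the bundle $A$ and defines the objects in the theorem. Section \ref{sec:regular} introduces $\zeta$ and treats the interior of $\Delta$. Section \ref{sec:singular} treats the boundary and completes the proof.

\medskip
{\bf Notation and conventions.} We write $\Tt^n=\R^n/\Z^n$ and $\R^n_k=[0,\infty[^k\times\R^{n-k}$. An almost complex structure $J$ is {\bf compatible} with $\omega$ if $G=\omega(\cdot,J\cdot)$ is a Riemannian metric. By \cite{NN57}, $J$ is integrable if and only if its Nijenhuis tensor vanishes, or equivalently the differentials of the forms in a local $(1,0)$-coframe have no $(0,2)$-part. As in \cite{FM24}, a K\"ahler metric $G$ with scalar curvature $S_G$ is called {\bf extremal} if $(\grad S_G)^{1,0}$ is holomorphic.

\section{Toric Hamiltonian $\T$-spaces}
\label{sec:toric}

This section sets up the objects that appear in the theorem.

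\subsection{The local model}

Let $M$ be an $n$-dimensional integral affine manifold, with lattice $\Lambda\subset T^*M$, flat connection $\nabla$ and symplectic torus bundle $\T=T^*M/\Lambda$. A Hamiltonian $\T$-space is a symplectic manifold $(S,\omega)$ with an action of $\T$ on the fibers of a map $\mu:S\to M$, whose infinitesimal action $\act$ satisfies
\begin{equation}\label{eq:moment}
\omega(\act(\alpha),\cdot)=\mu^*\alpha,\qquad \alpha\in\Omega^1(M).
\end{equation}
It is {\bf toric} if $\dim S=2n$, the action is free on a dense set, and $\mu:S\to\Delta:=\mu(S)$ is proper with connected fibers. We fix such a space throughout.

An integral affine chart $(x^1,\dots,x^n)$ turns the action into a Hamiltonian $\Tt^n$-action, with generators
\[ X_j:=\act(\d x^j). \]
A tensor is {\bf invariant} if these local actions preserve it. (Their differentials make up the tangent action of $\T$, by which invariance is defined in \cite{FM24}.)

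The local model is $\C^k\times\Tt^{n-k}\times\R^{n-k}$, with coordinates $z_j=u_j+iv_j$ for $j\le k$ and $(\phi_j,x^j)$ for $j>k$. For $j\le k$ we write $z_j=\sqrt{x^j}\,e^{2\pi i\phi_j}$. The torus translates the angles $\phi_1,\dots,\phi_n$, the moment map is $(x^1,\dots,x^n)$, and
\begin{equation}\label{eq:model}
\omega=-\frac1\pi\sum_{j\le k}\d u_j\wedge\d v_j+\sum_{j>k}\d\phi_j\wedge\d x^j .
\end{equation}
We recall the normal form theorem (\cite{De88}, \cite[Appendix B]{KL15}). Given an effective Hamiltonian $\Tt^n$-action on a connected symplectic $2n$-manifold, every orbit has an invariant neighborhood isomorphic to an invariant neighborhood of the orbit $\{x=0\}$ in one of these models, up to an automorphism of $\Tt^n$ and a translation of the moment map.

In the model the fibers are orbits. Since the fibers of $\mu$ are connected, they are orbits too, and by properness every neighborhood of a fiber contains one of the form $\mu^{-1}(U)$. Hence each point of $\Delta$ is the center of an integral affine chart which identifies a neighborhood $U\subset\Delta$ with an open set of $\R^n_k$, and $\mu^{-1}(U)$ with its preimage in the model. We call these {\bf toric coordinates}.

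In particular, the {\bf Delzant domain} $\Delta$ is a manifold with corners. Its interior $\mathring\Delta$ is dense, and so is $\mathring S:=\mu^{-1}(\mathring\Delta)$. An {\bf open facet} $F$ is a connected codimension one stratum. Near each of its points it is given by $x^j=0$ for a single $j\le k$. There $S_F:=\mu^{-1}(F)$ is given by $z_j=0$, and the {\bf primitive inward normal} is $\nu_F=\d x^j$.

\subsection{Invariant vector fields}

In toric coordinates $X_j=\partial_{\phi_j}$. We complete these to a frame on $\mathring S$ by the smooth vector fields
\[
Y_j:=\begin{cases}
2\pi(u_j\partial_{u_j}+v_j\partial_{v_j})=4\pi x^j\partial_{x^j}&\text{if }j\le k,\\
\partial_{x^j}&\text{if }j>k.
\end{cases}
\]

\begin{lemma}\label{lem:frame}
The invariant smooth functions on $\mu^{-1}(U)$ are the pullbacks of the smooth functions on $U$. The invariant vector fields form a free $C^\infty(U)$-module with basis $X_1,Y_1,\dots,X_n,Y_n$.
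\end{lemma}

\begin{proof}
The slice $\{v_1=\dots=v_k=0,\ \phi_{k+1}=\dots=\phi_n=0\}$ meets every orbit, and the restriction of an invariant function to it is even in each $u_j$. By Whitney's theorem (\cite{Whi43}, or \cite{Sch75} for the group $\{\pm1\}^k$), a smooth function with this symmetry is a smooth function of $u_1^2,\dots,u_k^2$ and the remaining variables. This proves the first claim.

Let $Z$ be an invariant vector field. For $j>k$ the functions $a_j:=\d\phi_j(Z)$ and $b_j:=\d x^j(Z)$ are invariant. For $j\le k$ the function $\d z_j(Z)$ transforms like $z_j$. On the slice it is therefore odd in $u_j$ and even in the other $u_l$, so it is $u_j$ times a smooth function of $x$. By equivariance,
\begin{equation}\label{eq:linear}
\d z_j(Z)=2\pi(b_j+ia_j)\,z_j
\end{equation}
everywhere, for some real $a_j,b_j\in C^\infty(U)$. Thus $Z=\sum_j(a_jX_j+b_jY_j)$. The coefficients are unique because $\mathring S$ is dense.
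\end{proof}

So the invariant vector fields are the sections of a vector bundle $A\to\Delta$ of rank $2n$. The {\bf elliptic tangent bundle} of $\mu$ is $\mu^*A$, and its anchor is the evaluation map $\rho_p:A_{\mu(p)}\to T_pS$. For $p\in\mathring S$ this is an isomorphism, which we use as an identification. Note that $X_j$ and $Y_j$ vanish nowhere as sections of $A$, although for $j\le k$ they vanish on $\{z_j=0\}$ as vector fields.

The {\bf $b$-tangent bundle} $\bT\Delta$ has as sections the vector fields tangent to all strata of $\Delta$. A local frame consists of $x^j\partial_{x^j}$ for $j\le k$ and $\partial_{x^j}$ for $j>k$. Projection along $\mu$ kills the $X_j$ and sends the $Y_j$ to a frame of $\bT\Delta$. We obtain an exact sequence of vector bundles over $\Delta$:
\begin{equation}\label{eq:atiyah}
0\longrightarrow T^*\Delta\xrightarrow{\ \act\ }A\xrightarrow{\ \mu_*\ }\bT\Delta\longrightarrow0.
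\end{equation}

A vector field is {\bf Euler-like} along a submanifold if it vanishes there and its linearization induces the identity on the normal bundle. Let $F$ be an open facet, locally $\{x^j=0\}$. The field $Z=\sum_l(a_lX_l+b_lY_l)$ vanishes on $S_F$ exactly when $a_l=b_l=0$ on $F$ for all $l\ne j$. By \eqref{eq:linear}, its normal linearization is then multiplication by $2\pi(b_j+ia_j)$. Hence
\begin{equation}\label{eq:euler}
Z\text{ is Euler-like along }S_F\iff Z=\tfrac1{2\pi}Y_j\ \text{ in }A|_F .
\end{equation}
It follows that the {\bf Euler sections}
\[
\E_{S_F}:=\tfrac1{2\pi}Y_j\in\Gamma(A|_F),\qquad
\E_F:=\tfrac12\mu_*\E_{S_F}=x^j\partial_{x^j}\in\Gamma(\bT\Delta|_F)
\]
do not depend on the coordinates.

\subsection{Elliptic connections and hybrid $b$-metrics}

By Lemma \ref{lem:frame}, the invariant $T^*M$-valued $1$-forms on the elliptic tangent bundle are the pullbacks of the smooth bundle maps $A\to T^*\Delta$. The definitions of \cite[Sections 4.5 and 7.1]{FM24} therefore take the following form.

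\begin{definition}
An {\bf elliptic connection} is a bundle map $\theta:A\to T^*\Delta$ with $\theta\circ\act=\id$. Its {\bf radial residue} along $F$ is $\theta(\E_{S_F})$. It is {\bf Lagrangian} if $\ker\theta$ is Lagrangian on $\mathring S$, and {\bf flat} if $\d^\nabla\theta=0$.
\end{definition}

\begin{definition}
A {\bf hybrid $b$-metric} $g$ is a bundle isomorphism $g^\flat:\bT\Delta\to T^*\Delta$ such that $g(\xi,\eta):=\langle g^\flat\xi,\eta\rangle$ is a Riemannian metric on $\mathring\Delta$. Its {\bf residue} along $F$ is $g^\flat(\E_F)$. It is {\bf Hessian} if $\d^\nabla g^\flat=0$.
\end{definition}

By density, the equations $\d^\nabla\theta=0$ and $\d^\nabla g^\flat=0$ need only be imposed over $\mathring\Delta$. There they say that the components of $\theta$ and $g^\flat$ in the flat frame $\d x^1,\dots,\d x^n$ are closed $1$-forms.

\section{Invariant K\"ahler metrics I: the regular fibers}
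\label{sec:regular}

We first encode complex structures by pairs $(\theta,g)$, and then read off their properties on $\mathring S$.

\subsection{Complex structures and pairs}

Let $V:=\act(T^*\Delta)\subset A$. A {\bf complex structure on $A$} is a smooth endomorphism $J$ with $J^2=-\id$. We call it {\bf transverse} if $V\cap JV=0$ at every point. By a {\bf pair} $(\theta,g)$ we mean an elliptic connection $\theta$ together with any bundle isomorphism $g^\flat:\bT\Delta\to T^*\Delta$.

\begin{lemma}\label{lem:pairs}
Transverse complex structures $J$ on $A$ are in bijection with pairs $(\theta,g)$, through the requirement that
\[ \zeta:=\theta+i\,g^\flat\circ\mu_*:A\to T^*\Delta\otimes\C \]
satisfy $\zeta\circ J=i\zeta$. The map $\zeta$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:atiyah}, an $\R$-linear bundle map $\zeta$ with $\zeta(\act(\alpha))=\alpha$ for all $\alpha$ has the displayed form, for a unique elliptic connection $\theta$ and a unique bundle map $g^\flat$. It is invertible exactly when $g^\flat$ is. In that case $J=\zeta^{-1}i\zeta$ is transverse. Conversely, a transverse $J$ comes from exactly one such $\zeta$, namely $\act(\alpha)+J\act(\beta)\mapsto\alpha+i\beta$.
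\end{proof}

\subsection{Compatibility, integrability and extremality}

A complex structure on $A$ defines an invariant almost complex structure on $\mathring S$, which we denote by the same letter.

\begin{proposition}\label{prop:interior}
Let $J$ correspond to the pair $(\theta,g)$, and put $G=\omega(\cdot,J\cdot)$. On $\mathring S$ the following hold.
\begin{enumerate}[(i)]
\item $J$ is compatible with $\omega$ if and only if $\theta$ is Lagrangian and $g$ is a hybrid $b$-metric. In that case $\ker\theta=(\ker\d\mu)^\perp$ and $\mu:(\mathring S,G)\to(\mathring\Delta,g)$ is a Riemannian submersion.
\item $J$ is integrable if and only if $\d^\nabla\theta=0$ and $\d^\nabla g^\flat=0$.
\item If $J$ is compatible and integrable and $f\in C^\infty(\mathring\Delta)$, then $(\grad\mu^*f)^{1,0}$ is holomorphic if and only if $f$ is affine.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\xi\in T\mathring\Delta$, put $\xi^{\mathrm v}:=\act(g^\flat\xi)$ and $\xi^{\mathrm h}:=J\xi^{\mathrm v}$. Since $\zeta(\xi^{\mathrm h})=i\,g^\flat\xi$, the vector $\xi^{\mathrm h}$ is the lift of $\xi$ to $\ker\theta$. By \eqref{eq:moment}, the blocks of $G$ in the splitting $\ker\d\mu\oplus\ker\theta$ are
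\begin{align*}
G(\xi^{\mathrm v},\eta^{\mathrm v})&=g(\xi,\eta), & G(\xi^{\mathrm v},\eta^{\mathrm h})&=0,\\
G(\xi^{\mathrm h},\eta^{\mathrm v})&=\omega(\xi^{\mathrm h},\eta^{\mathrm h}), & G(\xi^{\mathrm h},\eta^{\mathrm h})&=g(\eta,\xi).
\end{align*}
All the claims can be read off from these.

(ii) In an integral affine chart write $\zeta=\sum_l\zeta_l\otimes\d x^l$. The $\zeta_l$ form an invariant $(1,0)$-coframe with $\zeta_l(X_j)=\delta_{lj}$, so Cartan's formula gives $\d\zeta_l(X_j,\cdot)=0$. Therefore
\[ \d\zeta_l(X_j+iJX_j,\,X_m+iJX_m)=-\d\zeta_l(JX_j,JX_m), \]
and the $(0,2)$-part of $\d\zeta_l$ vanishes only if $\d\zeta_l=0$. Thus $J$ is integrable if and only if all the $\zeta_l$ are closed. Now take real and imaginary parts.

(iii) Local primitives $w_l$ of the $\zeta_l$ are holomorphic coordinates. By \eqref{eq:moment} we have $\grad\mu^*f=J\act(\d f)$, which $\zeta$ sends to $i\,\d f$. Hence
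\[ (\grad\mu^*f)^{1,0}=i\sum_l\mu^*\Big(\frac{\partial f}{\partial x^l}\Big)\,\partial_{w_l}. \]
The functions $\mu^*(\partial f/\partial x^l)$ are real, so they are holomorphic exactly when they are locally constant.
\end{proof}

\section{Invariant K\"ahler metrics II: the singular fibers}
\label{sec:singular}

We now prove the theorem of the introduction, in the precise form given in \cite[Theorem 7.1 and Remark 7.2]{FM24}.

\begin{theorem}\label{thm:main}
Let $\mu:(S,\omega)\to M$ be a toric $\T$-space with Delzant domain $\Delta$. The invariant $\omega$-compatible K\"ahler metrics $G$ on $S$ are in bijection with the pairs formed by a flat Lagrangian elliptic connection $\theta$ and a Hessian hybrid $b$-metric $g$ such that
\begin{equation}\label{eq:R}
\theta(\E_{S_F})=0,\qquad g^\flat(\E_F)=\tfrac1{4\pi}\nu_F
\end{equation}
for every open facet $F$. The bijection is determined by the conditions that $\ker\theta=(\ker\d\mu)^\perp$ on $\mathring S$ and that $\mu:(\mathring S,G)\to(\mathring\Delta,g)$ be a Riemannian submersion.

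The scalar curvature $S_G$ is the pullback of a smooth function on $\Delta$, and $G$ is extremal if and only if this function is affine.
\end{theorem}

\subsection{The boundary equation}

For a complex structure $J$ on $A$, consider the condition
\begin{equation}\label{eq:B}
J\act(\nu_F)=2\pi\,\E_{S_F}\quad\text{in }A|_F,\text{ for every open facet }F.
\end{equation}
If $J$ corresponds to a pair $(\theta,g)$, then the isomorphism $\zeta$ sends the two sides to
\[ i\,\nu_F\qquad\text{and}\qquad 2\pi\,\theta(\E_{S_F})+4\pi i\,g^\flat(\E_F). \]
So in this case \emph{\eqref{eq:B} is equivalent to the residue conditions \eqref{eq:R}}.

In toric coordinates, the points of the open facets are dense in each boundary hyperplane. By continuity, \eqref{eq:B} therefore says that for all $j\le k$
\begin{equation}\label{eq:Bloc}
JX_j=Y_j\quad\text{and}\quad JY_j=-X_j\qquad\text{in }A\text{, over }\{x^j=0\},
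\end{equation}
corners included.

\begin{proposition}\label{prop:boundary}
\leavevmode
\begin{enumerate}[(i)]
\item An invariant compatible almost complex structure on $S$ induces a transverse complex structure on $A$ that satisfies \eqref{eq:B}.
\item If a complex structure on $A$ satisfies \eqref{eq:B}, then the almost complex structure it defines on $\mathring S$ extends smoothly to $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The given structure $J$ acts $C^\infty(\Delta)$-linearly on invariant vector fields. So it defines a complex structure on $A$, with $\rho_p\circ J=J_p\circ\rho_p$ for all $p\in S$.

Let $p\in S_F$, where locally $S_F=\{z_j=0\}$, and let $N\subset T_pS$ be the $z_j$-plane. The field $X_j$ vanishes on $S_F$, and its linearization $R$ at $p$ is $2\pi i$ on $N$ and zero on $T_pS_F$. By invariance, $J_p$ commutes with $R$. So it preserves $N$ and acts on it by a complex scalar, which must be $\pm i$. Since $\omega(v,Jv)>0$ for $v\neq0$, formula \eqref{eq:model} shows that the scalar is $-i$. Thus $JX_j$ vanishes on $S_F$, and its linearization $J_pR$ is $2\pi\,\id$ on $N$. This says that $\frac1{2\pi}JX_j$ is Euler-like, which by \eqref{eq:euler} is \eqref{eq:B}.

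For transversality, suppose that $J\act(\alpha)=\act(\beta)$ in $A_x$. Take toric coordinates centered at $x$ and a point $p\in\mu^{-1}(x)$. Both $v:=\rho_p(\act(\alpha))$ and $Jv$ are tangent to the orbit of $p$, which is isotropic. So $\omega(v,Jv)=0$ and $v=0$, which means that $\alpha=\sum_{j\le k}c_j\,\d x^j$. Now \eqref{eq:Bloc} gives $\sum_{j\le k}c_jY_j=\act(\beta)$ in $A_x$. The right side is a combination of the $X_l$, so all the $c_j$ vanish.

(ii) Work in toric coordinates. Let $J_0$ be the constant complex structure of the model which is $-i$ on $\C^k$ and sends $\partial_{\phi_j}$ to $\partial_{x^j}$ for $j>k$. Then $J_0X_j=Y_j$ for all $j$. Put $B:=J-J_0$. By \eqref{eq:Bloc}, for $j\le k$ the sections $BX_j$ and $BY_j$ of $A$ vanish on $\{x^j=0\}$, so
\[ BX_j=x^jP_j,\qquad BY_j=4\pi x^jQ_j \]
for smooth sections $P_j,Q_j$ of $A$. Expanding in the coframe dual to $X_j,Y_j$, we find on $\mathring S$
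\[
B=\sum_{j\le k}\big(x^j\d\phi_j\otimes P_j+\d x^j\otimes Q_j\big)
+\sum_{j>k}\big(\d\phi_j\otimes BX_j+\d x^j\otimes BY_j\big).
\]
Sections of $A$ are smooth vector fields, and $x^j\d\phi_j=\frac1{2\pi}(u_j\d v_j-v_j\d u_j)$ for $j\le k$. So every term is smooth on $\mu^{-1}(U)$, and hence so is $J=J_0+B$. These local extensions agree on overlaps because $\mathring S$ is dense.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $G=\omega(\cdot,J\cdot)$ be an invariant K\"ahler metric. Then $J$ is invariant, because $\omega$ is. By Proposition \ref{prop:boundary}(i) and Lemma \ref{lem:pairs}, $J$ corresponds to a pair $(\theta,g)$ and satisfies \eqref{eq:B}, so the pair satisfies \eqref{eq:R}. By Proposition \ref{prop:interior}(i) and (ii), $\theta$ is flat and Lagrangian, $g$ is a Hessian hybrid $b$-metric, and the two are related to $G$ as stated.

Conversely, let $(\theta,g)$ be as in the theorem. The corresponding $J$ satisfies \eqref{eq:B}, so by Proposition \ref{prop:boundary}(ii) it is a smooth endomorphism of $TS$. On $\mathring S$ it is invariant, compatible and integrable, by Proposition \ref{prop:interior}. By continuity, on all of $S$ it is invariant, squares to $-\id$ and has zero Nijenhuis tensor, and $G=\omega(\cdot,J\cdot)$ is symmetric and positive semi-definite. Since $\omega$ and $J$ are non-degenerate, $G$ is positive definite. So $G$ is an invariant K\"ahler metric.

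The two constructions are mutually inverse by Lemma \ref{lem:pairs}, since $J$ is determined, on $S$ as on $A$, by its restriction over $\mathring\Delta$.

Finally, $S_G$ is invariant, so $S_G=\mu^*f$ with $f\in C^\infty(\Delta)$ by Lemma \ref{lem:frame}. The equations $\bar\partial(\grad S_G)^{1,0}=0$ and $\nabla\d f=0$ are equivalent over $\mathring\Delta$ by Proposition \ref{prop:interior}(iii). By density, each holds everywhere as soon as it holds there. \qed

\begin{remark}
Integrability plays no role in Proposition \ref{prop:boundary}. Hence the bijection remains valid for invariant almost K\"ahler metrics, once the words ``flat'' and ``Hessian'' are deleted.
\end{remark}

\subsection{An example}

The boundary equation can already be seen in dimension two.

\begin{example}
Let $S=\C$ and $\Delta=[0,\infty[$. An elliptic connection and a hybrid $b$-metric together amount to a smooth function $\tau=\zeta(Y)=a+ib$ on $\Delta$ with $b>0$. The associated metric on $\C\setminus\{0\}$ is
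\[ G=\frac{b}{4\pi x}\,\d x^2+\frac{4\pi x}{b}\Big(\d\phi+\frac{a}{4\pi x}\,\d x\Big)^2. \]
Equation \eqref{eq:B} reads $\tau(0)=i$. Its imaginary part says that the cone angle at the origin is $2\pi$. Its real part says that the curves orthogonal to the orbits do not wind infinitely often around the origin.
\end{example}

\end{document}
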